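\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}
\title[The finite Rat-splitting theorem]{A short proof of the finite {\it Rat}-splitting theorem for colocal coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an infinite dimensional colocal coalgebra. A theorem of M.~C.~Iovanov states that the rational part splits off in all finitely generated left $C^*$-modules exactly when the subcomodules of $C$ form a chain. We give a short proof. It applies Nakayama's lemma to the modules $(C^*)^n/Jv$, where $J$ is the Jacobson radical, $v$ is any nonzero vector and $n$ is $1$ or $2$. No Artinian or Noetherian property has to be established, and only modules with two generators are tested. We also prove the left-right symmetry of these conditions and identify $C$ with the divided power coalgebra when the base field is algebraically closed.
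\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring whose modules come with a notion of torsion. The splitting problem asks for which $R$ the torsion submodule is a direct summand, either in all modules or in the finitely generated ones. For the usual torsion over a commutative domain, the first condition singles out the fields (J.~Rotman \cite{Rot}) and the second the Pr\"ufer domains (I.~Kaplansky \cite{K1}, \cite{K2}). If $R=C^*$ is the dual of a coalgebra $C$, the role of the torsion is played by the rational submodule. C.~N\u ast\u asescu and B.~Torrecillas proved in \cite{NT} that it splits off in all modules only when $C$ has finite dimension.

For finitely generated modules there are infinite dimensional examples, such as the divided power coalgebra. The cocommutative case was treated by J.~Cuadra \cite{C}. The theorem that concerns us is the main result of M.~C.~Iovanov's paper \cite[Theorem 3.4 and Corollary 3.5]{I1}; see also \cite{I2}. It says that an infinite dimensional colocal coalgebra has this finite splitting property, on either side, if and only if it is a chain coalgebra, and that over an algebraically closed field the divided power coalgebra is the only example. Chain coalgebras were also studied by C.~Lomp and A.~Sant'Ana \cite{LS}. Iovanov later classified all coalgebras with the finite splitting property \cite{I3}. This yields a second proof of the colocal theorem, in the framework of serial coalgebras and of the duality between Artinian comodules and Noetherian $C^*$-modules.

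The closest argument to ours, and the one with which we compare it in detail, is that of \cite{I1}. Its hard part is the passage from splitting to the chain property. One first shows that proper left subcomodules of $C$ are finite dimensional, that finitely generated one-sided ideals of $R$ are closed, and that $R$ is a left Noetherian domain with the ascending chain condition on principal right ideals. From two incomparable right ideals $\alpha R$, $\beta R$ and two elements of their intersection, one then constructs a vector $v$ for which $R^2/Rv$ has torsion. An analysis of both summands of this module shows that the principal right ideals inside $\alpha R\cap\beta R$ form a chain. This property is moved to $R$ by a maximality argument, and then to $C$ by counting dimensions.

Our observation is that one should factor out $Jv$ instead of $Rv$, where $J$ is the Jacobson radical. The module $R^n/Jv$ has a nonzero rational element for \emph{every} $v\neq0$, namely the class of $v$, so no special vector has to be constructed. For $n=1$, the splitting of this module shows that $R$ is a domain. For $n=2$ and $v=(a,b)$, it shows that one of $a,b$ divides the other. This replaces all the steps listed above by Lemma \ref{domain}, Proposition \ref{key} and Theorem \ref{main}, which use neither injective comodules nor chain conditions and can be read without Section 2. The idea of finding a torsion element with an invertible coordinate in a quotient of $R^2$, and then cancelling, is taken from \cite[Proposition 3.3]{I1}. The case $n=1$ is close to \cite[Proposition 1.2]{I1} and to \cite[Propositions 2.5 and 3.1]{INT}.

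Section 2 supplies the remaining parts of the theorem. Its first two proofs condense arguments from \cite[Section 2]{I1} and \cite[Section 5]{LS}. The third replaces the inductive construction of a divided power basis in \cite{I1} by one formula. Only textbook facts, recalled in Section 1, are used without proof.

\section{The Splitting Property}

Let $C$ be a coalgebra over a field $K$, with comultiplication $\Delta(c)=c_1\otimes c_2$ and counit $\varepsilon$. Let $R=C^*$, with product $(ab)(c)=a(c_1)b(c_2)$ and unit $1=\varepsilon$. Then $C$ is an $R$-bimodule by $a\cdot c=a(c_2)c_1$ and $c\cdot a=a(c_1)c_2$, and its right (left) subcomodules are its left (right) $R$-submodules. We write $\perp$ for orthogonals under the pairing of $R$ with $C$. A subspace of $R$ is \emph{open} if it contains $V^\perp$ for some finite dimensional subspace $V\subseteq C$. Open subspaces have finite codimension, so they are nonzero when $\dim C=\infty$.

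We use the following standard facts; see \cite[Chapters 1--3]{DNR}.
\begin{itemize}
\item[(A)] We have $X^{\perp\perp}=X$ for each subspace $X\subseteq C$. If $X$ is a right (left) subcomodule, then $X^\perp$ is a right (left) ideal.
\item[(B)] The rational submodule $\Rat(M)$ of an $R$-module $M$ consists of the elements whose annihilator is open.
\item[(C)] Simple comodules are finite dimensional, and nonzero comodules have nonzero socle. The coradical $C_0$ is the socle of $C$ on both sides, and $J=C_0^\perp$ is the Jacobson radical of $R$.
\item[(D)] The coradical filtration $0=C_{-1}\subseteq C_0\subseteq C_1\subseteq\dots$ consists of the subcoalgebras $C_n=(J^{n+1})^\perp$. Its union is $C$, and $C_{n+1}/C_n$ is the socle of $C/C_n$ on both sides.
\end{itemize}
The coalgebra $C$ is \emph{colocal} if $C_0$ is simple as a left, or equivalently right, comodule. In this case $R/J\simeq C_0^*$ is a finite dimensional division algebra, $J$ is open, and all elements outside $J$ are invertible.

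\begin{definition}
The coalgebra $C$ is left (right) finite Rat-splitting if $\Rat(M)$ is a direct summand of $M$ whenever $M$ is a finitely generated left (right) $R$-module.
\end{definition}

Both directions of the theorem use the following lemma.

\begin{lemma}\label{domain}
If $\dim C=\infty$ and $Ra$ is open for every nonzero $a\in R$, then $R$ is a domain.
\end{lemma}
\begin{proof}
Suppose $ab=0$ with $a,b\neq0$. Then $Rb$ is a quotient of $R/Ra$, so it has finite dimension. It also has finite codimension, which contradicts $\dim R=\infty$.
\end{proof}

\section{Chain Coalgebras}

\begin{definition}
The coalgebra $C$ is a right (left) chain coalgebra if its right (left) subcomodules are totally ordered by inclusion.
\end{definition}

In this section $C$ is infinite dimensional. The next result allows us to omit the words ``left'' and ``right''.

\begin{proposition}\label{chain}
Let $C$ be a left or a right chain coalgebra. Then:\\
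(i) $C$ is colocal and $\dim C_n=(n+1)\dim R/J$ for all $n\geq -1$.\\
(ii) On either side, the proper subcomodules of $C$ are the $C_n$, $n\geq-1$.\\
(iii) For each nonzero $a\in R$ there is $n\geq-1$ with $Ra=aR=C_n^\perp$.
\end{proposition}
\begin{proof}
(i) On the given side, each $C_{n+1}/C_n$ is semisimple and its subcomodules form a chain, so it is simple or zero. Thus every $C_n$ is finite dimensional. Hence $C/C_n\neq0$, and no factor is zero. In particular $C$ is colocal. Each factor is a left and a right vector space over the division algebra $R/J$, so on either side it is simple if and only if its dimension over $K$ is $\dim R/J$. This gives (i), and shows that the factors are simple on both sides.

(ii) Let $X\neq C$ be a left or right subcomodule, and take the largest $n$ with $C_n\subseteq X$. Then $X/C_n$ does not contain the simple socle of $C/C_n$. So it has zero socle, and $X=C_n$.

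(iii) The map $r\mapsto ra$ is the transpose of the linear map $c\mapsto a\cdot c$. By linear algebra, its image $Ra$ is the orthogonal of $\{c\mid a\cdot c=0\}$. This is a proper left subcomodule, so $Ra=C_n^\perp$ for some $n$. Symmetrically, $aR=C_m^\perp$ for some $m$. Both are two-sided ideals, hence both equal $RaR$.
\end{proof}

\begin{theorem}\label{converse}
A chain coalgebra is left and right finite Rat-splitting.
\end{theorem}
\begin{proof}
By symmetry, it suffices to treat a finitely generated left module $M$. By Proposition \ref{chain}, all nonzero left ideals are open. Hence $R$ is a domain by Lemma \ref{domain}, and $T=\Rat(M)$ is the set of elements with nonzero annihilator.

Write $M=T+\sum_{i=1}^nRx_i$ with $n\geq 0$ minimal, and suppose that $0\neq\sum a_ix_i\in T$. The right ideals $a_iR$ form a chain, so after renumbering we have $a_i=a_1s_i$, with $a_1\neq0$ and $s_1=1$. Put $y=\sum s_ix_i$. Since $a_1y\in T$, there is $b\neq0$ with $ba_1y=0$. As $ba_1\neq0$, we get $y\in T$. Then $x_1\in T+\sum_{i\geq2}Rx_i$, against the choice of $n$. Therefore $M=T\oplus\sum Rx_i$.
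\end{proof}

The \emph{divided power coalgebra} $P$ has a basis $p_0,p_1,\dots$ with $\Delta(p_k)=\sum_{i+j=k}p_i\otimes p_j$ and $\varepsilon(p_k)=\delta_{k,0}$. Its dual is $K[[z]]$, whose ideals form a chain, so $P$ is a chain coalgebra by (A).

\begin{theorem}\label{divided}
Over an algebraically closed field, every infinite dimensional chain coalgebra $C$ is isomorphic to $P$.
\end{theorem}
\begin{proof}
Here $R/J=K$, so $\dim C_n=n+1$. Choose $t\in C_0^\perp\setminus C_1^\perp$. Proposition \ref{chain}(iii) forces $Rt=C_0^\perp=J$. Thus $R=K+Rt$, and by iteration
$$R=K+Kt+\dots+Kt^n+Rt^{n+1}.$$
By (D), $Rt^{n+1}$ vanishes on $C_n$. So the restrictions of $1,t,\dots,t^n$ span $C_n^*$, and hence form a basis of it. It follows that
$$\varphi:C\rightarrow P,\qquad \varphi(c)=\sum_{k\geq0}t^k(c)\,p_k$$
is well defined and maps each $C_n$ bijectively onto $Kp_0+\dots+Kp_n$. Thus $\varphi$ is bijective. It is a coalgebra map because $\varepsilon(\varphi(c))=t^0(c)=\varepsilon(c)$ and
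\[
\varphi(c_1)\otimes\varphi(c_2)=\sum_{i,j}t^{i+j}(c)\,p_i\otimes p_j=\Delta(\varphi(c)).\qedhere
\]
\end{proof}

\section{The colocal case}

We now let $C$ be any infinite dimensional colocal coalgebra. The splitting hypothesis enters only through the next proposition.

\begin{proposition}\label{key}
Let $0\neq v\in R^n$, and suppose that the rational part of the left module $M=R^n/Jv$ splits off. Then there are a vector $w\in R^n$ with some coordinate equal to $1$ and an open left ideal $I$ such that $Iw\subseteq Rv$.
\end{proposition}
\begin{proof}
The class of $v$ in $M$ is nonzero, because $1-j$ is invertible for all $j\in J$. It is rational, because the open ideal $J$ annihilates it. Thus $M=\Rat(M)\oplus N$ with $N\neq M$. Nakayama's lemma gives $JM+N\neq M$, so $\Rat(M)\not\subseteq JM$.

Hence some $w\in R^n$ has a rational class in $M$ and a coordinate outside $J$. Multiplying $w$ on the left by the inverse of this coordinate, we may assume that it is $1$. The annihilator $I$ of the class of $w$ is open, and $Iw\subseteq Jv\subseteq Rv$.
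\end{proof}

\begin{theorem}\label{main}
If the rational part splits off in every left $R$-module generated by at most two elements, then $C$ is a right chain coalgebra.
\end{theorem}
\begin{proof}
Apply Proposition \ref{key} with $n=1$. Then $w=1$, so $Rv$ is open for each nonzero $v\in R$. By Lemma \ref{domain}, $R$ is a domain.

Suppose that $X$ and $Y$ are incomparable right subcomodules of $C$. By (A), we can choose $a\in X^\perp\setminus Y^\perp$ and $b\in Y^\perp\setminus X^\perp$. Apply Proposition \ref{key} with $n=2$ and $v=(a,b)$. Interchanging $(X,a)$ and $(Y,b)$ if necessary, we have $w=(1,q)$. Take $0\neq\lambda\in I$ and write
$$\lambda(1,q)=\mu(a,b),\qquad \mu\in R.$$
Then $\mu\neq0$ and $\mu b=\lambda q=\mu aq$, so $b=aq$. Since $X^\perp$ is a right ideal, this gives $b\in X^\perp$, a contradiction.
\end{proof}

Together with Section 2, this proves the whole of Iovanov's theorem, with the additional equivalent condition (iii) below.

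\begin{corollary}\label{final}
For an infinite dimensional colocal coalgebra $C$ over any field $K$, the following are equivalent:\\
(i) $C$ is left finite Rat-splitting.\\
(ii) $C$ is right finite Rat-splitting.\\
(iii) The rational part splits off in every left $C^*$-module generated by at most two elements.\\
(iv) $C$ is a chain coalgebra (on one side, equivalently on both).\\
If $K$ is algebraically closed, these conditions hold if and only if $C$ is isomorphic to the divided power coalgebra.
\end{corollary}
\begin{proof}
(i)$\Rightarrow$(iii) is trivial, (iii)$\Rightarrow$(iv) is Theorem \ref{main}, and (iv)$\Rightarrow$(i) is Theorem \ref{converse}. Condition (iv) is left-right symmetric by Proposition \ref{chain}, so passing to the co-opposite coalgebra gives (ii)$\Leftrightarrow$(iv). The last assertion follows from Theorem \ref{divided} and the paragraph before it.
\end{proof}

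\begin{remark}
Infinite dimension is also a standing assumption in \cite[Section 3]{I1}. It is needed because, for any finite dimensional $C$, all $C^*$-modules are rational and the splitting is trivial.

Cyclic modules are not enough in (iii). Take $C=P/Kp_1$, whose dual is the local domain $R=K+z^2K[[z]]$. Each nonzero ideal contains some $z^mK[[z]]$ and so is open. A cyclic module is therefore either rational or isomorphic to $R$, and $\Rat(R)=0$. However, the images of $Kp_0+Kp_2$ and $Kp_0+Kp_3$ are incomparable subcomodules of $C$.
\end{remark}

\end{document}
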